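# Flip and flip back: a short proof that the asymptotic pants complex has automorphism group $T\rtimes\mathbb Z/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fossas and Nguyen proved that the asymptotic pants complex of a planar surface of infinite type has automorphism group $T\rtimes\mathbb Z/2$, where $T$ is Thompson's group. We prove this from the definitions by applying one elementary connectivity lemma twice. The argument also shows that every endomorphism of the underlying graph is an automorphism of the complex.

## 1. Introduction

Let $\mathcal C$ be the asymptotic pants complex of [FN], whose definition is recalled in §2. Let $G=T\rtimes\langle r\rangle$ be the group of circle homeomorphisms generated by $T$ and the reflection $r(x)=-x$.

**Theorem 1** (Fossas–Nguyen). *The natural action of $G$ on $\mathcal C$ gives an isomorphism*
$$T\rtimes\mathbb Z/2\;\cong\;\operatorname{Aut}(\mathcal C).$$
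*The generator of $\mathbb Z/2$ acts on $T$ by a non-inner automorphism.*

**Previous work.** The simplest earlier proof I know is the original one in [FN]. It has five parts:

1. Prove vertex-transitivity by constructing pairs of polygons.
2. Attach to each vertex an auxiliary oriented 2-complex, its link.
3. Realize every orientation-preserving isomorphism of links by an element of $T$.
4. Show, by induction on distance using both squares and pentagons, that an automorphism is determined by its action on one link.
5. Rule out link isomorphisms of mixed orientation, and deduce an orientation homomorphism $\operatorname{Aut}(\mathcal C)\to\mathbb Z/2$.

Fossas later obtained the same group for an infinite-dimensional associahedron; I know that work only through [FM], which treats the cyclohedron. Funar and Nguyen [FuN] use links to treat the doubled surface. For surfaces of finite type, rigidity of flip graphs is proved in [KP] for automorphisms and in [AKP] for injective maps.

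**What is new.** We mark one triangle of a triangulation, and observe that the mark can be moved anywhere by flipping a side and flipping it back (Lemma 3). This reduces both halves of the theorem to a check at a single flip. For transitivity, the check is that the rotation $x\mapsto x+\frac14$ performs a flip. For rigidity, it is that two sides of a triangle determine the third, and two consecutive edges of a pentagon determine the pentagon.

The proof uses no link complexes, extension lemma, orientation obstruction or induction on distance. It constructs only three elements of $G$, each by a formula. It uses neither a presentation of $T$ nor any cited theorem. Section 2 gives the definitions and elementary facts, and §3 is the proof.

The proof never uses that an automorphism is globally injective or surjective. In §4 this gives a stronger statement, which I have not found in the literature.

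**Theorem 2.** *Every map from the vertex set of $\mathcal C$ to itself that sends edges to edges is induced by a unique element of $G$.*

**Borrowed ideas.** Marked triangulations, and the elements $\alpha,\beta$ below, come from the universal Ptolemy group of Penner [P] and Lochak–Schneps [LS], where the mark is an oriented edge. Propagating the identity from one cell to the next is a standard device, used in [I] and [FN]. The fact that a flip regroups the four sides of a quadrilateral also underlies the orientation obstruction in [FN].

## 2. The complex and the group

### Triangulations

Regard $\mathbb R/\mathbb Z$ as the boundary of a round disc, and let $D=\mathbb Z[\frac12]/\mathbb Z$. A *chord* is a straight segment joining two distinct points of $D$. Two chords *cross* if they have four distinct endpoints that alternate around the circle. A *standard interval* is an interval $[k/2^n,(k+1)/2^n]$ with $n\ge1$. Let $E$ be the set of chords that join the two ends of a standard interval.

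A *triangulation* is a maximal set of pairwise non-crossing chords that differs from $E$ in finitely many chords. Equivalently, it is obtained from $E$ by retriangulating, for some $n\geq 2$, the convex polygon $P_n$ with vertices $k/2^n$.

Each chord $a$ of a triangulation $v$ borders two triangles. The *flip* $v^a$ is obtained by replacing $a$ with the other diagonal $a'$ of their union. Two distinct chords of $v$ are *adjacent* if they are sides of one triangle of $v$.

We need three elementary facts.

**(F1)** *Any two triangles of $v$ are joined by a chain of triangles of $v$ in which consecutive ones share a side.*

Indeed, both lie in a polygon $P_n$ triangulated by $v$.

**(F2)** *Any two triangulations are joined by a finite sequence of flips.*

Both are retriangulations of a common $P_n$. Fix a vertex $p$ of $P_n$. Unless every diagonal used ends at $p$, some triangle at $p$ has a diagonal as its opposite side. Flipping that side increases the number of diagonals at $p$. So both triangulations can be flipped to the fan at $p$.

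**(F3)** *If $a,b,c$ are the sides of a triangle $t$ of $v$, then $c$ is the only chord of $v$ adjacent to both $a$ and $b$.*

Apart from the sides of $t$, the chords adjacent to $a$ lie beyond $a$, and those adjacent to $b$ lie beyond $b$.

### The complex

The vertices of $\mathcal C$ are the triangulations, and its edges join $v$ to $v^a$ for $a\in v$. For distinct $a,b\in v$, the triangulations containing $v\setminus\{a,b\}$ form a cycle. It has length five if $a,b$ are adjacent, and length four otherwise. These cycles are called *pentagons* and *squares*, and each bounds one 2-cell. An automorphism of $\mathcal C$ is a permutation of the vertices preserving the sets of edges and 2-cells.

The complex is first introduced in [FN] using hexagonal tessellations of a thickening $\Sigma$ of the dual tree of $E$. The two descriptions agree. The part of $\Sigma$ corresponding to $P_n$ is a disc meeting $\partial\Sigma$ in $2^n$ segments. Collapsing each segment to a point turns isotopy classes of arcs into chords, hexagons into triangles, and flips into flips. The proof in [FN] also works with triangulations.

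A *corner* is a directed path $(v^a,v,v^b)$ with $a,b$ adjacent in $v$.

**(F4)** *The corners are exactly the triples of consecutive vertices of pentagons, and each corner lies in exactly one pentagon.*

Indeed, a 2-cell through $v$ consists of the triangulations that keep all chords of $v$ other than two specified ones. If it contains $v^a$ and $v^b$, those two are $a$ and $b$.

### The group

Thompson's group $T$ consists of the orientation-preserving piecewise linear homeomorphisms of $\mathbb R/\mathbb Z$ that preserve $D$, have finitely many breakpoints, all in $D$, and have slopes that are powers of $2$. The involution $r$ normalizes $T$ and reverses orientation. Hence $G=\langle T,r\rangle=T\rtimes\mathbb Z/2$.

*The group $G$ acts on $\mathcal C$.* An element $g\in G$ permutes the chords and preserves crossing. On each of finitely many intervals with dyadic ends, it has the form $x\mapsto\pm2^mx+d$ with $d$ dyadic. So $g$ sends all sufficiently short standard intervals to standard intervals, and so does $g^{-1}$. Thus $gE$ differs from $E$ in finitely many chords. It follows that $g$ permutes the triangulations, with $g(v^a)=(gv)^{ga}$, and permutes the 2-cells.

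*The action is faithful.* If $g$ fixes $E$ and every $E^a$, then $ga=a$ for all $a\in E$. Every point of $D$ is the unique common endpoint of two chords of $E$. So $g$ fixes the dense set $D$ pointwise, and $g=1$.

## 3. Proof of Theorem 1

A *marked triangulation* is a pair $(v,t)$, where $t$ is a triangle of the triangulation $v$. A *move* flips a side $a$ of $t$ and marks either of the two new triangles. The new marked triangle has $a'$ as a side, and it keeps exactly one side $b$ of $t$. Thus the six moves from $(v,t)$ correspond to the six ordered pairs $(a,b)$ of distinct sides of $t$.

**Lemma 3** (flip and flip back). *A nonempty set of marked triangulations that is closed under moves contains all marked triangulations.*

*Proof.* Suppose that triangles $t,t'$ of $v$ share a side $a$. Starting from $(v,t)$, make a move that flips $a$. Then make the move that flips $a'$ back and marks $t'$. This leads to $(v,t')$. By (F1), moves can carry the mark to any triangle of $v$. They can therefore perform any flip, and (F2) finishes the proof. ∎

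**Proposition 4** (transitivity). *The group $G$ acts transitively on corners.*

*Proof.* Let $t_0$ be the triangle of $E$ with vertices $0,\frac14,\frac12$. Define three elements of $G$:
$$
\alpha(x)=x+\tfrac14,\qquad 
\sigma(x)=\tfrac12-x,\qquad
\beta(x)=\begin{cases}x+\frac14 & x\in[0,\frac14],\\ 2x & x\in[\frac14,\frac12],\\ \frac x2-\frac14 & x\in[\frac12,1].\end{cases}
$$
The maps $\beta$ and $\sigma$ permute the three displayed intervals affinely, as a 3-cycle and a transposition. The set $E$ consists of the chords of these intervals and of their repeated halves. So $H=\langle\beta,\sigma\rangle$ fixes $(E,t_0)$ and induces all six permutations of the sides of $t_0$. In particular, $H$ permutes the six moves from $(E,t_0)$ transitively.

The rotation $\alpha$ permutes the standard intervals of length at most $\frac14$. It sends the one remaining chord $\{0,\frac12\}$ of $E$ to $\{\frac14,\frac34\}$. So $\alpha(E,t_0)$ is the result of a move from $(E,t_0)$.

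Hence all six moves from $(E,t_0)$ stay in its $G$-orbit. Since $G$ sends moves to moves, this orbit is closed under moves. By Lemma 3, it contains every marked triangulation. Finally, a corner amounts to a marked triangulation together with an ordered pair of distinct sides of the marked triangle, and $H$ is transitive on these pairs for $(E,t_0)$. ∎

Call a map from the vertex set of $\mathcal C$ to itself a *pentagon map* if it sends each pentagon isomorphically onto a pentagon. Automorphisms of $\mathcal C$ are pentagon maps. By (F4), pentagon maps send corners to corners.

**Proposition 5** (rigidity). *A pentagon map $\varphi$ that fixes the three vertices of some corner is the identity.*

*Proof.* Call $(v,t)$ *pinned* if $\varphi$ fixes $v$, $v^a$ and $v^b$ for some two distinct sides $a,b$ of $t$. By hypothesis, some marked triangulation is pinned.

If $(v,t)$ is pinned, then $\varphi$ also fixes $v^c$, where $c$ is the third side of $t$. Indeed, $(v^a,v,\varphi(v^c))$ and $(v^b,v,\varphi(v^c))$ are images of corners, so they are corners. Thus $\varphi(v^c)=v^x$ with $x$ adjacent to both $a$ and $b$, and $x=c$ by (F3).

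Now let a move take a pinned $(v,t)$ to $(w,s)$. Rename the sides of $t$ so that the move flips $a$ and keeps $b$. Then $w=v^a$, and $a',b$ are sides of $s$. By the previous paragraph, $\varphi$ fixes the corner $(v^a,v,v^b)$. So $\varphi$ maps the unique pentagon through this corner to itself. It fixes that pentagon pointwise, since it fixes three consecutive vertices. The pentagon contains
$$w,\qquad w^{a'}=v,\qquad w^b,$$
because each of these contains $v\setminus\{a,b\}$. Hence $(w,s)$ is pinned.

By Lemma 3, every marked triangulation is pinned. So $\varphi$ fixes every vertex. ∎

*Proof of Theorem 1.* Let $\varphi$ be a pentagon map, and choose a corner. By Proposition 4, some $g\in G$ agrees with $\varphi$ on this corner. By Proposition 5, $g^{-1}\varphi$ is the identity. Since the action is faithful, we have shown:

> $(\ast)$ Every pentagon map is induced by a unique element of $G$.

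In particular, $G\to\operatorname{Aut}(\mathcal C)$ is an isomorphism.

Suppose that conjugation by $r$ agreed on $T$ with conjugation by some $f\in T$. Then $f^{-1}r$ would commute with $\alpha$. As an orientation-reversing circle homeomorphism, $f^{-1}r$ has exactly two fixed points, and $\alpha$ would preserve this pair. This is impossible, because every orbit of $\alpha$ has four points. ∎

As noted in [FN], Brin's theorem that $\operatorname{Out}(T)$ has order two [B] then shows that $\mathbb Z/2\to\operatorname{Out}(T)$ is an isomorphism.

## 4. Graph endomorphisms

This section is not needed for Theorem 1. The next lemma is the analogue of [KP, Lemmas 2.1 and 2.3].

**Lemma 6.** *The 1-skeleton of $\mathcal C$ has no 3-cycles, and each of its 5-cycles is a pentagon.*

*Proof.* Let $v^a,v,v^b$ be consecutive vertices of a cycle, and let $a',b'$ be the new chords of $v^a,v^b$. The chord $a'$ crosses $a$, the chord $b$ crosses $b'$, and a flip removes only one chord. Therefore:

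> $(\dagger)$ No edge joins a triangulation containing $\{a',b\}$ to one containing $\{a,b'\}$.

In particular, no edge joins $v^a$ to $v^b$, so there are no 3-cycles.

Now let the cycle be $v,v^a,u,w,v^b$, and let $c\in v\setminus\{a,b\}$. The chord $c$ lies in $v$, $v^a$ and $v^b$. We show that it also lies in $u$ and $w$.

- If $c$ were missing from both, then $u=(v^a)^c$ and $w=(v^b)^c$, contradicting $(\dagger)$.
- Suppose $c$ were missing from exactly one, say $u$. Both neighbours of $u$ on the cycle would contain $c$. Each would then be the flip of $u$ at the unique chord of $u$ crossing $c$, so they would coincide.

Thus all five vertices contain $v\setminus\{a,b\}$, and the cycle is a pentagon. ∎

*Proof of Theorem 2.* Let $\varphi$ send edges to edges. Two distinct vertices of a pentagon are joined by a path of length one or three. If $\varphi$ identified them, the image of this path would be a loop or a 3-cycle, and there are none. So $\varphi$ sends each pentagon isomorphically onto a 5-cycle, which is a pentagon by Lemma 6. Now apply $(\ast)$. ∎
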